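\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\F{\mathcal F}
\def\J{\mathcal J}
\def\er{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Lip{\operatorname{Lip}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Schauder bases in free spaces over doubling spaces]{Schauder bases in Lipschitz-free spaces over doubling metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz-free space over any infinite doubling metric space has a Schauder basis. In particular, this holds for every infinite subset of a finite-dimensional normed space, which answers a question of H\'ajek and Perneck\'a.
\end{abstract}

\maketitle

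\section{Introduction}

The \emph{Lipschitz-free space} $\F(M)$ is a Banach space which turns Lipschitz mappings on a metric space $M$ into linear operators. These spaces have been studied intensively since the work of G.~Godefroy and N.~Kalton \cite{gk}, with particular attention to their approximation properties. For subsets of $\er^N$ the situation is summarized by M.~C\'uth, O.~Kalenda and P.~Kaplick\'y in \cite[Section~1]{ckk}. The free space always has the bounded approximation property (BAP), but a Schauder basis has been found only for special sets. The question whether a basis exists for every subset goes back to P.~H\'ajek and E.~Perneck\'a \cite{hp}. It is not settled by the BAP, as there are separable spaces with the BAP and no basis \cite{szarek}.

We recall the definition. Let $(M,d)$ be a metric space with a base point $o$. The real Lipschitz functions on $M$ vanishing at $o$, normed by the Lipschitz constant, form a Banach space $\Lip_0(M)$. The space $\F(M)$ is the closed subspace of $\Lip_0(M)^*$ spanned by the evaluations $\delta(x)$, $x\in M$, and its dual is $\Lip_0(M)$.

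Our main result answers the above question positively. The ambient linear space turns out to be irrelevant.

\begin{thm}\label{t:main}
Let $M$ be an infinite doubling metric space. Then $\F(M)$ has a Schauder basis.

Moreover, if $M$ is any $\lambda$-doubling metric space, finite or infinite, then $\F(M)\oplus_1\ell^1$ has a Schauder basis whose constant is bounded in terms of $\lambda$ only.
\end{thm}

Here $M$ is \emph{$\lambda$-doubling} if each ball in $M$ can be covered by $\lambda$ balls of half the radius, and \emph{doubling} if this holds for some $\lambda$. The theorem applies to all subsets of finite-dimensional normed spaces, of Carnot groups, of Laakso spaces, of groups of polynomial growth and of complete manifolds of nonnegative Ricci curvature. It implies that the corresponding free spaces can be renormed to have the metric approximation property. As far as we know, even the existence of a finite-dimensional decomposition was open for general subsets of $\er^2$.

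Let us indicate where the difficulty lies. Take increasingly fine nets in a compact doubling space. Restricting a function to the $n$-th net and extending it back by the linear operator of J.~Lee and A.~Naor \cite{ln} defines uniformly bounded finite-rank projections $T_n$ on $\Lip_0(M)$. They do not commute, because $T_l$ does not fix the range of $T_n$ for $l>n$. The obvious remedy is to pass to the products $\cdots T_{n+2}T_{n+1}T_n$, but each factor may enlarge the Lipschitz constant. A similar loss occurs in harmonic analysis, where the nested spline spaces constructed on doubling spaces in \cite{ah,ht} are only H\"older regular. The main new ingredient of this paper is a random construction of local ``affine functions'' for which there is no such loss.

Several further ingredients have well-known sources. Cutting a metric space along spheres of random radii is standard, see e.g.\ \cite{ln}. Adding an $\ell^p$-summand in order to obtain a basis is in the spirit of W.~Lusky's work \cite{lusky}. Refining values together with derivatives is the idea of Hermite subdivision schemes \cite{merrien}.

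The following list collects the earlier results closest to ours. We write $X\cong Y$ if $X$ and $Y$ are linearly isomorphic.

\begin{fact}
\begin{enumerate}
\item If $M$ is doubling, then $\F(M)$ has the BAP.
\item $\F(M)$ has a basis if $M\subset\er^N$ has nonempty interior, or is bounded and convex.
\item $\F(\mathbb Z^N)$ has a basis. The same is true for certain other products of real sequences.
\item If $(M,d)$ is infinite and doubling and $0<\alpha<1$, then $\F(M,d^\alpha)\cong\ell^1$. If an infinite proper space $M$ embeds stochastically into an $\er$-tree, then $\F(M)\cong\ell^1$ or $\F(M)\cong L^1$.
\item There is a compact subset of $\er^2$ of Assouad dimension one whose free space does not embed into $L^1$.
\item There is a compact metric space, and also a countable uniformly discrete one, whose free space fails the BAP.
\end{enumerate}
\end{fact}

Assertion (1) was deduced from \cite{ln} by G.~Lancien and E.~Perneck\'a \cite{lp}. For (2) see \cite{hp} and \cite[Corollary~3.5]{kauf}. The first part of (3) is contained in \cite{dk}, and the second one then follows from \cite[Theorem~1]{mason}. The two statements in (4) are proved in \cite{aacd} and \cite[Theorem~A]{gartland}, respectively. Example (5), from \cite{kk}, shows that the approach of (4) does not cover even very thin planar sets. The examples in (6) come from \cite{go} and \cite{oa}. They show that the doubling assumption in Theorem~\ref{t:main} cannot be replaced by compactness or by discreteness.

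We do not know whether the theorem extends to compact spaces of finite Nagata dimension, or to Lipschitz-free $p$-spaces with $p<1$.

\section{Preliminaries}

All Banach spaces are real, and $B(x,r)$ denotes the closed ball. For a function $f$ on a set $S\subset M$ we write $[f]_S$ for its Lipschitz constant and $\norm f_S$ for the supremum of $\abs f$. The subscript in $[f]_S$ is omitted when $S$ is the whole domain of $f$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$.

In a $\lambda$-doubling space, the cardinality of an $r$-separated subset of a ball of radius $Rr$ is bounded in terms of $\lambda$ and $R$. Conversely, such a bound for $R=2$ implies the doubling property. Doubling spaces are separable, and their subsets are $\lambda^2$-doubling.

We use three standard facts.
\begin{itemize}
\item[(P1)] The isometry class of $\F(M)$ does not change if we rescale the metric, change the base point, or pass to a dense subset.
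\item[(P2)] If $M$ is infinite, then $\F(M)$ contains a complemented copy of $\ell^1$ \cite[Theorem~1(i)]{cdw}. Hence $\F(M)\cong\F(M)\oplus_1\ell^1$.
\item[(P3)] Let $Q_n$, $n\ge0$, be finite-rank projections of norm at most $L$ on a Banach space $Y$, and put $Q_{-1}=0$. Suppose that $Q_nQ_l=Q_{\min(n,l)}$, that $\bigcup_nQ_nY$ is dense, and that each $(Q_n-Q_{n-1})Y$ is $L$-isomorphic to some $\ell^1_k$. Then the concatenation of the corresponding unit vector bases is a Schauder basis of $Y$, with constant bounded in terms of $L$ (see \cite[Section~1.g]{lt}).
\end{itemize}

Until Proposition~\ref{P:inv} we work in the following setting. The space $M$ is at most countable, $\lambda$-doubling, and of diameter less than $1$. Countability serves only to make all the random objects below measurable.

Let $0<\theta\le1/1200$ be a parameter and put $r_n=\theta^n$. The value of $\theta$ will be fixed at the end. The letter $C$ stands for constants which depend on $\lambda$ but \emph{not on $\theta$}. Choose finite sets
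$$\{o\}=N_0\subset N_1\subset N_2\subset\cdots$$
such that $N_n$ is a maximal $r_n$-separated subset of $M$. For $p\in N_n$ and $y\in M$ put
$$B_{n,p}=B(p,5r_n),\qquad N_n(y)=N_n\cap B(y,3r_n).$$
The set $N_n(y)$ is nonempty and has at most $C$ elements. If $p\in N_n(y)$, then $B(y,r_n)\subset B_{n,p}$. Also, $B_{n+1,q}\subset B(q,r_n)$ for $q\in N_{n+1}$.

Next we fix two integers $\chi$ and $m$, depending only on $\lambda$, with the following properties.
\begin{itemize}
\item[(D1)] Each $N_n$ can be coloured by $\chi$ colours so that every colour class is $21r_n$-separated. We fix such colourings.
\item[(D2)] If $h_1,\dots,h_m$ are $1$-Lipschitz functions on a ball $B(p,10r)$, then there are $i<j$ such that the function $g=h_j-h_i-(h_j-h_i)(p)$ satisfies $\abs g\le r$ on this ball.
\end{itemize}
The greedy colouring gives (D1). For (D2), take a maximal $r/4$-separated subset $D$ of the ball. It has at most $C$ points. Assign to $h_i$ the vector
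$$\big(\lfloor 2(h_i(z)-h_i(p))/r\rfloor\big)_{z\in D}\in\{-20,\dots,20\}^D.$$
If $m>41^{\abs D}$, two of the functions receive the same vector. For this pair $\abs g\le r/2$ on $D$. Since $g$ is $2$-Lipschitz, $\abs g\le r$ on the whole ball.

Finally, column vectors $y\in\er^m$ and row vectors $v\in\er^m$ are given the mutually dual norms
$$\abs y=\max_i 2^{-i}\abs{y_i},\qquad \abs v_*=\sum_i2^i\abs{v_i}.$$
For $i<j$ and $s\in\{-1,0,1\}$ let $A^{i,j,s}$ be the $m\times m$ matrix which replaces the coordinate $y_j$ by $y_i+\frac s2y_j$ and keeps the other coordinates. Let $\mathcal A$ be the finite set consisting of these matrices and the identity. Since $2^{-j}\abs{y_i+\frac s2y_j}\le(2^{i-j}+\frac12)\abs y\le\abs y$, we have
\begin{equation}\label{eq:contr}
\abs{Ay}\le\abs y\quad\mbox{and}\quad\abs{vA}_*\le\abs v_*\qquad\mbox{for all }A\in\mathcal A.
\end{equation}

\section{Proof of the main result}

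The model for the proof is the case $M=[0,1]$. There one lets $P_nf$ be the piecewise affine interpolant of $f$ at the dyadic points of generation $n$. These projections commute because an affine function remains affine on smaller intervals. The range of $P_{n+1}-P_n$ is a space $\ell^\infty_k$, and the preadjoint projections lead to the Haar basis of $\F([0,1])=L^1[0,1]$.

Two things are missing in a general doubling space. First, there are no affine functions. We construct a substitute in Propositions~\ref{P:random} and~\ref{P:chart}, and use it in Proposition~\ref{P:unity} to build ``smooth'' partitions of unity. Second, the slope of such a function cannot be recovered in a stable way from its values on a net. We therefore store the slopes as independent variables in an additional copy of $\ell^\infty$, which does no harm by (P2). Proposition~\ref{P:sub} shows how to refine values and slopes together, and Proposition~\ref{P:bdd} produces the commuting projections. Unbounded spaces are treated in Proposition~\ref{P:inv}.

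We begin with the random construction. It maintains near each point a list of $m$ distance functions. By (D2), two of them almost differ by a constant on any given ball. We perturb one of the two so that they differ exactly by a constant near the centre. This frees a place in the list for a new distance function.

The statement refers to \emph{labelings} $\ell_0,\ell_1,\dots$ of $M$, which are simply functions on $M$. A set is called \emph{$n$-homogeneous} if each of $\ell_0,\dots,\ell_n$ is constant on it. Every set is $(-1)$-homogeneous.

\begin{prop}\label{P:random}
There are random labelings $\ell_n$ and random mappings $A_n\colon M\to\mathcal A$ for $n\ge0$, and random mappings $G_n\colon M\to\er^m$ for $n\ge-1$, with the following properties.
\begin{itemize}
\item[(i)] For $n\ge0$, both $A_n$ and $G_{n-1}-A_nG_n$ are constant on each $n$-homogeneous set.
\item[(ii)] If $\{x,y\}$ is $k$-homogeneous, then $\abs{G_k(x)-G_k(y)}\le8d(x,y)$.
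\item[(iii)] For each $n\ge0$ and $p\in N_n$ there are an event $\Omega_{n,p}$ of probability at least $1/(2\chi)$ and a random index $j=j(n,p)$ such that, on $\Omega_{n,p}$, the ball $B_{n,p}$ is $n$-homogeneous and
$$\abs{G_n(x)_j-d(x,p)}\le2^{m+1}r_{n+1},\qquad x\in B_{n,p}.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\xi_n,t_n$, $n\ge0$, be independent random variables, where $\xi_n$ is a uniformly chosen colour and $t_n$ is uniform in $[5r_n,6r_n]$. Together with the labelings we define lists of points
$$Z_n(x)=(z_1,\dots,z_m)\in M^m,\qquad x\in M,\ n\ge-1,$$
such that $Z_n$ is constant on $n$-homogeneous sets. We write $H_n(x)$ for the column vector $(d(x,z_i))_{i=1}^m$, where $(z_i)=Z_n(x)$. Thus the coordinates of $H_n$ are $1$-Lipschitz on each $n$-homogeneous set. We start with $Z_{-1}(x)=(o,\dots,o)$.

Suppose that the steps before $n$ have been performed. Call $p\in N_n$ \emph{active} if it has colour $\xi_n$ and $B(p,10r_n)$ is $(n-1)$-homogeneous. By (D1), the balls $B(p,10r_n)$ with active centres are disjoint. On such a ball let $h_1,\dots,h_m$ be the coordinates of $H_{n-1}$. Take the lexicographically first pair $i<j$ provided by (D2), and the corresponding function $g$. So $\abs g\le r_n$ and $[g]\le2$. Put
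$$\kappa(x)=\tfrac12\max\{d(x,p)-t_n,0\}.$$
For $x\in B(p,10r_n)$ define
$$\ell_n(x)=\begin{cases}
(p,0)&\mbox{if }d(x,p)\le t_n,\\
(p,1)&\mbox{if }d(x,p)>t_n\mbox{ and }g(x)>\kappa(x),\\
(p,-1)&\mbox{if }d(x,p)>t_n\mbox{ and }g(x)<-\kappa(x).
\end{cases}$$
All the remaining points of $M$ get the label $*$. Labels of the form $(p,s)$ occur only in $B(p,8r_n)$, because $\kappa\ge r_n$ outside this ball.

If $\ell_n(x)=*$, put $Z_n(x)=Z_{n-1}(x)$, $A_n(x)=I$ and $U_n(x)=0$. If $\ell_n(x)=(p,s)$, obtain $Z_n(x)$ from $Z_{n-1}(x)$ by replacing its $j$-th entry by $p$, and put
$$A_n(x)=A^{i,j,s},\qquad U_n(x)=\big(s\kappa(x)-g(x)\big)e_j,$$
where $e_j$ is the $j$-th unit column vector. This completes step $n$.

At the points labelled $(p,s)$, the $j$-th coordinate of $H_{n-1}+U_n$ equals
$$h_i+(h_j-h_i)(p)+\tfrac s2\big(d(\cdot,p)-t_n\big),$$
while the $j$-th coordinate of $A_nH_n$ is $h_i+\frac s2d(\cdot,p)$. The other coordinates of these two vectors agree. Hence
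\begin{equation}\label{eq:step}
H_{n-1}+U_n-A_nH_n\mbox{ is constant on each level set of }\ell_n.
\end{equation}
On $B(p,10r_n)$, with $p$ active, $U_n$ is $e_j$ times the median of $-\kappa-g$, $0$ and $\kappa-g$. This median is $\frac52$-Lipschitz and its absolute value is at most $\abs g$. If $U_n(x)\ne0$ and $d(x,y)\le r_n$, then $x$ and $y$ lie in one such ball. Consequently,
\begin{equation}\label{eq:U}
\abs{U_n(x)}\le r_n,\qquad\mbox{and}\qquad\abs{U_n(x)-U_n(y)}\le\tfrac52d(x,y)\mbox{ if }d(x,y)\le r_n.
\end{equation}

Now define, pointwise on $M$,
\begin{equation}\label{eq:G}
G_k=H_k+\sum_{l>k}A_{k+1}A_{k+2}\cdots A_{l-1}U_l,\qquad k\ge-1,
\end{equation}
where an empty product is the identity. By \eqref{eq:contr} and \eqref{eq:U}, the $l$-th term has norm at most $r_l$. So the series converges and
\begin{equation}\label{eq:close}
\abs{G_k-H_k}\le2r_{k+1}.
\end{equation}

(i) The definition gives $G_{n-1}=H_{n-1}+U_n+A_n(G_n-H_n)$. Hence the assertion follows from \eqref{eq:step} and the definition of $A_n$.

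(ii) Let $x\ne y$, and let $n\ge k$ be the least integer with $r_{n+1}<d(x,y)$. Then $d(x,y)\le r_l$ for $k<l\le n$. Let $k'$ be the largest integer in $[k,n]$ for which $\{x,y\}$ is $k'$-homogeneous. By (i) and \eqref{eq:contr},
$$\abs{G_k(x)-G_k(y)}\le\abs{G_{k'}(x)-G_{k'}(y)}.$$

We estimate the right-hand side using \eqref{eq:G}. The term $H_{k'}$ contributes at most $d(x,y)$. The terms with $l>n$ contribute together at most $4r_{n+1}\le4d(x,y)$. If $k'<n$, then the term with $l=k'+1$ is just $U_{k'+1}$, and it contributes at most $\frac52d(x,y)$ by \eqref{eq:U}. Finally, the terms with $k'+2\le l\le n$ vanish at both points. Indeed, if $U_l(x)\ne0$ or $U_l(y)\ne0$, then both points lie in an $(l-1)$-homogeneous ball, contrary to the maximality of $k'$. Adding up, we get (ii).

(iii) We first show that for a fixed $x\in M$ and $0<\rho\le r_l$,
\begin{equation}\label{eq:cut}
\P\big(\ell_l\mbox{ is not constant on }B(x,\rho)\big)\le30\rho/r_l.
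\end{equation}
Condition on $\xi_l$ and on all the variables of the earlier steps. This fixes the active points of step $l$ and their functions $g$. If no active point is within distance $9r_l$ of $x$, then $\ell_l=*$ on $B(x,\rho)$. Otherwise there is exactly one such point $p$, and $B(x,\rho)\subset B(p,10r_l)$. The label of $y\in B(x,\rho)$ is then determined by the signs of the three numbers
$$d(y,p)-t_l,\qquad d(y,p)-2g(y)-t_l,\qquad d(y,p)+2g(y)-t_l.$$
Each of them is a $5$-Lipschitz function of $y$. So the label is constant on $B(x,\rho)$ unless one of them has absolute value at most $5\rho$ at $y=x$. Since $t_l$ is uniform in an interval of length $r_l$, this proves \eqref{eq:cut}.

Now let $p\in N_n$. By \eqref{eq:cut}, the ball $B(p,10r_n)$ fails to be $(n-1)$-homogeneous with probability at most
$$300\sum_{l<n}\theta^{n-l}\le600\,\theta\le\tfrac12.$$
This event is independent of $\xi_n$. Therefore the event $\Omega_{n,p}$ that $p$ is active has probability at least $1/(2\chi)$. On this event let $j$ be the index chosen for $p$ in step $n$, and elsewhere put $j=1$. On $\Omega_{n,p}$ all points of $B_{n,p}$ have the label $(p,0)$. So this ball is $n$-homogeneous and $H_n(x)_j=d(x,p)$ on it. It remains to apply \eqref{eq:close}.
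\end{proof}

\begin{remark}
The functions are perturbed infinitely many times, and yet the constant in (ii) is absolute. The reason is that a perturbed function is always expressed by a function standing \emph{earlier} in the list, plus a term of slope at most $\frac12$ which stays in its \emph{own} place. With the weights $2^i$ this operation is a contraction, so the errors of different scales do not accumulate.
\end{remark}

A single outcome of the construction provides a new distance function only on some of the balls. Averaging over all outcomes provides one on every ball. In the next proposition, $E_n$ should be thought of as a space of slopes, and $J_{n,p}v$ as the affine function with slope $v$ vanishing at $p$. Put $K=2^{m+2}\chi$.

\begin{prop}\label{P:chart}
There are nonzero finite-dimensional normed spaces $E_n$, $n\ge0$, each $m$-isomorphic to some $\ell^\infty_k$, and linear mappings $J_{n,p}$, $p\in N_n$, from $E_n$ to the space of functions on $B_{n,p}$, such that the following hold.
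\begin{itemize}
\item[(i)] $(J_{n,p}v)(p)=0$ and $[J_{n,p}v]\le8\norm v$ for $v\in E_n$.
\item[(ii)] For $q\in N_{n+1}$ and $p\in N_n(q)$ there is a linear operator $T_{n,p,q}\colon E_n\to E_{n+1}$ of norm at most $1$ such that
$$J_{n+1,q}T_{n,p,q}v=J_{n,p}v-(J_{n,p}v)(q)\quad\mbox{on }B_{n+1,q},\qquad v\in E_n.$$
\item[(iii)] For $p\in N_n$ there is $u_{n,p}\in E_n$ with $\norm{u_{n,p}}\le K$ and
$$\abs{(J_{n,p}u_{n,p})(x)-d(x,p)}\le K\theta r_n,\qquad x\in B_{n,p}.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $k(n,p)$ be the largest $k\in\{-1,\dots,n\}$ for which $B_{n,p}$ is $k$-homogeneous. This is a random integer. If $q\in N_{n+1}$ and $p\in N_n(q)$, then $B_{n+1,q}\subset B_{n,p}$, so $k(n+1,q)\ge k(n,p)$. Define the random matrix
$$A_{n,p,q}=A_{k(n,p)+1}(q)\cdots A_{k(n+1,q)}(q).$$
It is a product of at most $n+2$ elements of $\mathcal A$, so it takes finitely many values. Hence there are \emph{finite} algebras of events $\Sigma_0\subset\Sigma_1\subset\cdots$ such that $\Omega_{n,p}$ and $j(n,p)$ are $\Sigma_n$-measurable and $A_{n,p,q}$ is $\Sigma_{n+1}$-measurable.

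Let $E_n$ be the space of $\Sigma_n$-measurable random row vectors, normed by the essential supremum of $\abs{\,\cdot\,}_*$. It is a finite $\ell^\infty$-sum of copies of $\ell^1_m$, so it is $m$-isomorphic to some $\ell^\infty_k$. Put
$$(J_{n,p}v)(x)=\E\Big[v\big(G_{k(n,p)}(x)-G_{k(n,p)}(p)\big)\Big],\qquad T_{n,p,q}v=vA_{n,p,q}.$$

Assertion (i) follows from Proposition~\ref{P:random}(ii). By Proposition~\ref{P:random}(i), the mapping $G_{k(n,p)}-A_{n,p,q}G_{k(n+1,q)}$ is constant on $B_{n+1,q}$ for each outcome. Together with \eqref{eq:contr} this gives (ii).

For (iii), let $u_{n,p}$ be zero outside $\Omega_{n,p}$, and on $\Omega_{n,p}$ let it be the $j(n,p)$-th unit row vector divided by $\P(\Omega_{n,p})$. Its norm is at most $2^{m+1}\chi$. On $\Omega_{n,p}$ we have $k(n,p)=n$. Thus $(J_{n,p}u_{n,p})(x)$ is the conditional expectation of $G_n(x)_j-G_n(p)_j$ given $\Omega_{n,p}$. By Proposition~\ref{P:random}(iii) it differs from $d(x,p)$ by at most $2^{m+2}r_{n+1}$.
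\end{proof}

From now on we also assume that $\theta\le1/(10K)$.

\begin{prop}\label{P:unity}
For each $n\ge0$ there are functions $\psi_{n,p}\colon M\to[0,1]$, $p\in N_n$, with the following properties.
\begin{itemize}
\item[(i)] $\sum_p\psi_{n,p}=1$, $\psi_{n,p}(p)=1$, and $\psi_{n,p}=0$ outside $B(p,2r_n)$. Moreover, $[\psi_{n,p}]_{B(y,r_n)}\le C/r_n$ for each $y\in M$.
\item[(ii)] If $g_p$ are functions on $B_{n,p}$ with $g_p(p)=0$ and $[g_p]\le L$, then
$$\Big[\sum_p\psi_{n,p}g_p\Big]_M\le CL,$$
where the products are extended by zero.
\item[(iii)] For $q\in N_{n+1}$ and $p\in N_n(q)$ there is $w_{n,p,q}\in E_{n+1}$ such that
$$\norm{w_{n,p,q}}\le C/r_n,\qquad[\psi_{n,p}-J_{n+1,q}w_{n,p,q}]_{B_{n+1,q}}\le C\theta/r_n.$$
\end{itemize}
\end{prop}

\begin{proof}
Put $\sigma_p=r_n^{-1}J_{n,p}u_{n,p}$ on $B_{n,p}$. By Proposition~\ref{P:chart}, $\sigma_p(p)=0$, $[\sigma_p]\le C/r_n$ and $\abs{\sigma_p-d(\cdot,p)/r_n}\le0.1$. Fix $C^\infty$ functions $\alpha,\beta\colon\er\to[0,1]$ such that
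$$\alpha=1\mbox{ on }(-\infty,1.1],\quad\alpha=0\mbox{ on }[1.5,\infty),\quad\beta=1\mbox{ on }(-\infty,0],\quad\beta=0\mbox{ on }[0.3,\infty).$$
Let $\alpha_p=\alpha\circ\sigma_p$ and $\beta_p=\beta\circ\sigma_p$ on $B_{n,p}$, and extend both by zero. Then $\alpha_p=1$ on $B(p,r_n)$ and $\alpha_p=0$ outside $B(p,2r_n)$. In particular, $\sum_p\alpha_p\ge1$. Further, $\beta_p(p)=1$ and $\beta_p=0$ outside $B(p,0.4r_n)$, so the $\beta_p$ have disjoint supports. Define
$$\psi_{n,p}=\beta_p+\Big(1-\sum_{p'}\beta_{p'}\Big)\frac{\alpha_p}{\sum_{p'}\alpha_{p'}}.$$

(i) The first three properties are clear. On $B(y,r_n)$ only the indices in $N_n(y)$ contribute to the formula, and the vector $\sigma=(\sigma_{p'})_{p'\in N_n(y)}$ is defined there. The formula does not change if we compose the denominator with a fixed smooth function which is at least $\frac12$ and equals the identity on $[1,\infty)$. Hence, for $p\in N_n(y)$,
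$$\psi_{n,p}=\Psi_p\circ\sigma\quad\mbox{on }B(y,r_n),$$
where $\Psi_p$ is a smooth function on $\er^{N_n(y)}$ whose first and second derivatives are bounded by $C$. This gives the Lipschitz estimate.

(ii) The sum is bounded by $5Lr_n$, which settles the pairs with $d(x,y)\ge r_n$. For the other pairs apply the product rule and (i) on $B(y,r_n)$, where at most $C$ terms are nonzero.

(iii) Use the above representation with $y=q$. On $B_{n+1,q}$ we have $[\sigma]\le C/r_n$, and so $\sigma$ differs from $\sigma(q)$ by at most $C\theta$. The gradient of $\Psi_p$ therefore differs from $\nabla\Psi_p(\sigma(q))$ by at most $C\theta$ on the convex hull of $\sigma(B_{n+1,q})$. It follows that
$$\Big[\psi_{n,p}-\sum_{p'\in N_n(q)}\partial_{p'}\Psi_p(\sigma(q))\,\sigma_{p'}\Big]_{B_{n+1,q}}\le C\theta/r_n.$$
By Proposition~\ref{P:chart}(ii) and (iii) we may take
$$w_{n,p,q}=\frac1{r_n}\sum_{p'\in N_n(q)}\partial_{p'}\Psi_p(\sigma(q))\,T_{n,p',q}u_{n,p'}.\qedhere$$
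\end{proof}

A \emph{jet of level $n$} is a pair $\gamma=(c,v)$, where $c\in\Lip_0(N_n)$ and $v=(v_p)_{p\in N_n}$ is a family in $E_n$. Let $\J_n$ be the space of these jets, with
$$\norm v=\max_p\norm{v_p},\qquad\norm\gamma=\max\{[c],\norm v\}.$$
With a jet $\gamma$ we associate its local functions and its realization,
$$a_p=c(p)+J_{n,p}v_p\mbox{ on }B_{n,p},\qquad R_n\gamma=\sum_{p\in N_n}\psi_{n,p}a_p\mbox{ on }M.$$
The disagreement between the local functions is measured by
$$\Delta(\gamma)=\max\Big([a_p-a_{p'}]_{B_{n,p}\cap B_{n,p'}}+r_n^{-1}\norm{a_p-a_{p'}}_{B_{n,p}\cap B_{n,p'}}\Big),$$
where the maximum is taken over the pairs $p,p'\in N_n$ whose balls intersect.

\begin{prop}\label{P:sub}
For $\gamma=(c,v)\in\J_n$ we have
\begin{equation}\label{eq:R}
R_n\gamma=c\mbox{ on }N_n,\qquad[R_n\gamma]+\Delta(\gamma)\le C\norm\gamma.
\end{equation}
Further, there is a linear operator $S_n\colon\J_n\to\J_{n+1}$ such that the jet $\gamma'=(c',v')=S_n\gamma$ satisfies the following.
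\begin{itemize}
\item[(i)] $c'$ is the restriction of $R_n\gamma$ to $N_{n+1}$.
\item[(ii)] $\norm{v'}\le\norm v+C\Delta(\gamma)$.
\item[(iii)] $\Delta(\gamma')\le C\theta\Delta(\gamma)$.
\item[(iv)] $[R_{n+1}\gamma'-R_n\gamma]\le C\Delta(\gamma)$.
\end{itemize}
\end{prop}

\begin{proof}
The equality in \eqref{eq:R} follows from Proposition~\ref{P:unity}(i). Let $\tilde c$ be an extension of $c$ to $M$ with $[\tilde c]=[c]$. The functions $a_p-\tilde c$ vanish at $p$ and are $9\norm\gamma$-Lipschitz. This gives $\Delta(\gamma)\le C\norm\gamma$. Since $R_n\gamma=\tilde c+\sum_p\psi_{n,p}(a_p-\tilde c)$, Proposition~\ref{P:unity}(ii) gives $[R_n\gamma]\le C\norm\gamma$.

To define $S_n$, fix $q\in N_{n+1}$ and choose a point $p_0\in N_n(q)$, independently of $\gamma$. Below, $p$ runs over $N_n(q)$, and we abbreviate $\psi_{n,p}$ to $\psi_p$ and $w_{n,p,q}$ to $w_p$. The functions $b_p=a_p-a_{p_0}$ are defined on $B_{n+1,q}$ and satisfy
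\begin{equation}\label{eq:b}
[b_p]_{B_{n+1,q}}\le\Delta(\gamma),\qquad\abs{b_p(q)}\le r_n\Delta(\gamma).
\end{equation}
Put
$$c'(q)=(R_n\gamma)(q),\qquad v'_q=\sum_p\psi_p(q)\,T_{n,p,q}v_p+\sum_pb_p(q)\,w_p.$$
These formulas are linear in $\gamma$, and (i) holds by definition. The first sum is a convex combination of vectors of norm at most $\norm v$. The second one has norm at most $C\Delta(\gamma)$ by \eqref{eq:b} and Proposition~\ref{P:unity}(iii). This proves (ii).

Let $a'_q$ be the local function of $\gamma'$ at $q$. By Proposition~\ref{P:chart}(ii), on $B_{n+1,q}$ we have
$$a'_q=a_{p_0}+\sum_p\psi_p(q)\,b_p+\sum_pb_p(q)\,J_{n+1,q}w_p,\qquad R_n\gamma=a_{p_0}+\sum_p\psi_pb_p.$$
Subtracting, we obtain
$$R_n\gamma-a'_q=\sum_p\big(\psi_p-\psi_p(q)\big)\big(b_p-b_p(q)\big)+\sum_pb_p(q)\big(\psi_p-\psi_p(q)-J_{n+1,q}w_p\big).$$
On $B_{n+1,q}$ the factor $\psi_p-\psi_p(q)$ is bounded by $C\theta$ and has Lipschitz constant at most $C/r_n$. The factor $b_p-b_p(q)$ is bounded by $5\theta r_n\Delta(\gamma)$ and has Lipschitz constant at most $\Delta(\gamma)$. For the second sum we use \eqref{eq:b} and Proposition~\ref{P:unity}(iii). Altogether,
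\begin{equation}\label{eq:err}
(R_n\gamma-a'_q)(q)=0,\qquad[R_n\gamma-a'_q]_{B_{n+1,q}}\le C\theta\Delta(\gamma).
\end{equation}
In particular, $\abs{R_n\gamma-a'_q}\le C\theta r_{n+1}\Delta(\gamma)$ on $B_{n+1,q}$.

Comparing any two local functions of $\gamma'$ with $R_n\gamma$ now gives (iii). Finally,
$$R_{n+1}\gamma'-R_n\gamma=\sum_{q\in N_{n+1}}\psi_{n+1,q}\,(a'_q-R_n\gamma),$$
so (iv) follows from \eqref{eq:err} and Proposition~\ref{P:unity}(ii).
\end{proof}

\begin{remark}
If $M\subset\er^N$, one can take $E_n=(\er^N)^*$, ordinary affine functions and an ordinary smooth partition of unity. In that case the random construction is not needed.
\end{remark}

We now fix $\theta$, depending only on $\lambda$, so small that the factor $C\theta$ in Proposition~\ref{P:sub}(iii) is at most $\frac12$.

\begin{prop}\label{P:bdd}
The space $\F(M)\oplus_1\ell^1$ has a Schauder basis whose constant is bounded in terms of $\lambda$.
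\end{prop}

\begin{proof}
Consider the space
$$Y=\F(M)\oplus_1\Big(\bigoplus_{n\ge0}\bigoplus_{p\in N_n}E_n^*\Big)_{\ell^1}.$$
It is $m$-isomorphic to $\F(M)\oplus_1\ell^1$. The elements of $Y^*$ are the families $z=(f,v^0,v^1,\dots)$, where $f\in\Lip_0(M)$ and $v^n=(v^n_p)_{p\in N_n}$ are uniformly bounded families in $E_n$. The norm is $\max\{[f],\sup_n\norm{v^n}\}$. Let
$$\gamma_n(z)=(f|_{N_n},v^n)\in\J_n.$$
Then $\norm{\gamma_n(z)}\le\norm z$. Since $\bigcup_nN_n$ is dense, $z$ is determined by its jets $\gamma_n(z)$, $n\ge0$.

We claim that for each $z\in Y^*$ and $n\ge0$ there is an element $P_nz\in Y^*$, with $\norm{P_nz}\le C\norm z$, whose jets are
\begin{equation}\label{eq:P}
\gamma_k(P_nz)=\begin{cases}\gamma_k(z),&k\le n,\\ S_{k-1}\cdots S_n\gamma_n(z),&k>n.\end{cases}
\end{equation}
Denote the right-hand side by $\eta_k=(c^k,\tilde v^k)$. By Proposition~\ref{P:sub}(iii) and \eqref{eq:R},
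$$\Delta(\eta_k)\le2^{n-k}\Delta(\eta_n)\le C2^{n-k}\norm z,\qquad k\ge n.$$
Proposition~\ref{P:sub}(ii) then yields $\sup_k\norm{\tilde v^k}\le C\norm z$. By Proposition~\ref{P:sub}(iv) and \eqref{eq:R}, the functions $R_k\eta_k$, $k\ge n$, converge in $\Lip_0(M)$ to a function $\tilde f$ with $[\tilde f]\le C\norm z$. By \eqref{eq:R} and Proposition~\ref{P:sub}(i), each $c^{k+1}$ extends $c^k$, and $R_l\eta_l=c^k$ on $N_k$ for $l\ge\max\{k,n\}$. Hence $\tilde f|_{N_k}=c^k$ for all $k$. So $P_nz=(\tilde f,\tilde v^0,\tilde v^1,\dots)$ is as claimed.

It is immediate from \eqref{eq:P} that the operators $P_n$ are linear, have finite rank, and satisfy
$$P_nP_l=P_{\min(n,l)}.$$
Let $Y_n$ be the subspace of $Y$ spanned by $\delta(N_n)$ and by the summands $E_k^*$ with $k\le n$. It is finite-dimensional, and $\ker P_n=Y_n^\perp$ by \eqref{eq:P}. Therefore $P_n$ is the adjoint of a projection $Q_n$ of $Y$ onto $Y_n$. These projections satisfy $\norm{Q_n}\le C$ and $Q_nQ_l=Q_{\min(n,l)}$, and $\bigcup_nY_n$ is dense in $Y$.

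It remains to identify the blocks. The space $Y_0=E_0^*$ is $m$-isomorphic to some $\ell^1_k$. For $n\ge1$ let
$$V_n=(P_n-P_{n-1})Y^*,\qquad\J_n^0=\{(c,v)\in\J_n:c=0\mbox{ on }N_{n-1}\}.$$
An element $z$ belongs to $V_n$ if and only if $P_nz=z$ and its jets of levels less than $n$ vanish. So $z\mapsto\gamma_n(z)$ is an injective mapping of $V_n$ into $\J_n^0$, of norm at most $1$. Conversely, let $\gamma=(c,v)\in\J_n^0$. Form $z_0\in Y^*$ from an extension of $c$ with the same Lipschitz constant, the family $v$ at level $n$, and zeros at the other levels. Then $z=P_nz_0$ belongs to $V_n$, $\gamma_n(z)=\gamma$ and $\norm z\le C\norm\gamma$. Thus $V_n$ is $C$-isomorphic to $\J_n^0$.

The set $N_n$ is $r_n$-separated, and each of its points is within distance $r_{n-1}$ of $N_{n-1}$. Hence for $(c,v)\in\J_n^0$ we have
$$\frac{\norm c_{N_n}}{r_{n-1}}\le[c]\le\frac{2\norm c_{N_n}}{r_n}.$$
Recall that $E_n$ is $m$-isomorphic to some $\ell^\infty_k$. It follows that $V_n$ is isomorphic to a space $\ell^\infty_k$, with a constant depending only on $\lambda$ and $\theta$, that is, only on $\lambda$.

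The dual of $(Q_n-Q_{n-1})Y$ is $\norm{Q_n-Q_{n-1}}$-isomorphic to $V_n$. So the blocks are uniformly isomorphic to spaces $\ell^1_k$, and (P3) completes the proof.
\end{proof}

The last proposition removes the boundedness assumption by means of an inversion.

\begin{prop}\label{P:inv}
Let $M$ be an arbitrary $\lambda$-doubling metric space. Then there is a bounded metric space $M'$, doubling with a constant depending only on $\lambda$, such that $\F(M)\oplus_1\er$ is $81$-isomorphic to $\F(M')$.
\end{prop}

\begin{proof}
Identify $x\in M$ with the point $(\delta(x),1)$ of the Banach space $X=\F(M)\oplus_1\er$. Then $\norm x=1+d(x,o)$. Consequently $\F(M\cup\{0\})$, with base point $0$, is isometric to $\F(M)\oplus_1\er$. For $x\in X\setminus\{0\}$ put $x'=x/\norm x^2$, so that $x''=x$. Let
$$M'=\{x':x\in M\}\cup\{0\}.$$
This set is contained in the unit ball of $X$.

Let $f$ be a $1$-Lipschitz mapping of a subset of $X$ into a normed space, with $f(0)=0$. For $x,y$ in its domain with $0<\norm x\le\norm y$ we have
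\begin{equation}\label{eq:kelvin}
\norm{\frac{f(x)}{\norm x^2}-\frac{f(y)}{\norm y^2}}\le\frac{\norm{x-y}}{\norm y^2}+\norm x\Big(\frac1{\norm x^2}-\frac1{\norm y^2}\Big)\le\frac{3\norm{x-y}}{\norm x\norm y}.
\end{equation}
Applying this to the identity mapping, first for $x,y$ and then for $x',y'$, we get
\begin{equation}\label{eq:inv}
\frac{\norm{x-y}}{3\norm x\norm y}\le\norm{x'-y'}\le\frac{3\norm{x-y}}{\norm x\norm y}.
\end{equation}

For $f\in\Lip_0(M\cup\{0\})$ define $\Phi f$ on $M'$ by $\Phi f(x')=f(x)/\norm x^2$ and $\Phi f(0)=0$. By \eqref{eq:kelvin}, \eqref{eq:inv} and the inequality $\abs{\Phi f(x')}\le[f]\norm{x'}$, we have $[\Phi f]\le9[f]$. The inverse of $\Phi$ is given by the same formula and obeys the same bound. The adjoint of $\Phi$ sends $\delta(x')$ to $\delta(x)/\norm x^2$, so it maps $\F(M')$ onto $\F(M\cup\{0\})$. This is the required isomorphism.

Finally, let $D\subset M'$ be $r$-separated and of diameter at most $4r$. At most one point of $D$ has norm less than $r/2$. The norms of the other points lie in an interval $[s,9s]$ with $s\ge r/2$. By \eqref{eq:inv}, the inversion maps these points onto a subset of $M$ which is $r/(243s^2)$-separated and has diameter at most $12r/s^2$. Hence the cardinality of $D$ is bounded in terms of $\lambda$, and $M'$ is doubling.
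\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $M'$ be given by Proposition~\ref{P:inv}. Then $\F(M)\oplus_1\ell^1$ is $81$-isomorphic to $\F(M')\oplus_1\ell^1$. By (P1) we may assume that $M'$ is at most countable and has diameter less than $1$. The second assertion of the theorem now follows from Proposition~\ref{P:bdd}, and the first one follows from the second by (P2).
\end{proof}

\end{document}
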